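\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\mV{\mathcal{V}}
\def\mA{\mathcal{A}}
\def\mN{\mathcal{N}}
\def\eps{\varepsilon}
\def\ind{\mathbf{1}}
\def\Solve{\mathsf{Solve}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}

\begin{document}

\title{Approximation of nonlinear doubly reflected BSDEs with jumps\\ without the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider doubly reflected backward stochastic differential equations driven by a Brownian motion and a Poisson random measure. The data are functions of an arbitrary $d$-dimensional L\'evy process, the obstacles satisfy Mokobodzki's condition, and the driver is a Lipschitz function of $Y$ and of a Hilbert--Schmidt image of $(Z,U)$. We construct a Monte Carlo scheme which reaches accuracy $\eps$ in at most $C(B/\eps)^c$ operations. Here $B$ bounds the data, $C$ depends only on the Lipschitz constant of the driver, and $c$ is an absolute constant. The cost is thus polynomial in $d$ and $1/\eps$ when $B$ is polynomial in $d$. No ellipticity, convexity, comparison principle or regularity of the free boundaries is required.
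\end{abstract}

\noindent{\bf Key words:} doubly reflected BSDEs, jumps, generalized Dynkin games, curse of dimensionality, multilevel Monte Carlo.

\medskip
\noindent{\bf MSC 2020 classifications:} 60H35, 65C05, 60G40, 65Y20.

\section{Introduction}

This paper concerns the cost of solving a doubly reflected backward stochastic differential equation (DBBSDE) with jumps in high dimension. Let $X^{t,x}$ be a L\'evy process in $\R^d$ started from $x$ at time $t$. The equation, posed for $s\in[t,1]$, is
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\text{(i)}& Y_s=\Phi(X^{t,x}_1)+\int_s^1 g(r,X^{t,x}_r,Y_r,\Gamma_r)\,dr+(A_1-A_s)-(K_1-K_s)\\[2pt]
&\qquad-\int_s^1Z_r\,dW_r-\int_s^1\!\int U_r(e)\,\tilde N(dr,de),\\[3pt]
\text{(ii)}& \Gamma_s=\Lambda(s,X^{t,x}_s)Z_s+\int\gamma(e)U_s(e)\,\nu(de),\\[3pt]
\text{(iii)}& \xi(s,X^{t,x}_s)\le Y_s\le\zeta(s,X^{t,x}_s),\\[3pt]
\text{(iv)}& \int_t^1(Y_{s-}-\xi(s,X^{t,x}_{s-}))\,dA_s=\int_t^1(\zeta(s,X^{t,x}_{s-})-Y_{s-})\,dK_s=0 .
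\end{array}\right.
\end{equation}
Here $W$ is a Brownian motion, $\tilde N$ is a compensated Poisson random measure, and $A,K$ are predictable and nondecreasing. The vector $\Gamma$ collects the components of $(Z,U)$ that the driver sees, in the manner of \cite{BBP}.

Nonlinear BSDEs go back to Pardoux and Peng \cite{PP}. El Karoui et al.\ \cite{EK} added one obstacle, and Cvitani\'c and Karatzas \cite{CK} added a second one and made the link with Dynkin games. Equations with two obstacles and jumps are solved in \cite{CM,HW,DQS}. They describe game options \cite{Kif} in markets with imperfections, and games in which the players control the dynamics as well as the stopping time. In both applications the driver depends on $(Z,U)$.

Schemes for Brownian DBBSDEs are analysed in \cite{Ch,Xu,LP}. Dumitrescu and Labart \cite{DL,DL2} gave convergent tree schemes in the presence of jumps, and observed in \cite{DL} that their method is confined to low dimension. Without reflection, multilevel Picard methods have a cost polynomial in $d$ and $1/\eps$ \cite{EHJK,HJKNW}. They cover gradient-dependent drivers \cite{HJK,NNW,PT} and integro-differential equations \cite{NW}. Their bounds are exponential in the Lipschitz constant of the driver, so applying them to a penalized equation does not give a polynomial cost. For optimal stopping with $n$ dates, Chen and Goldberg \cite{CG} obtain the cost $\exp(O(\eps^{-2}))\,n^{O(1/\eps)}$; the scheme of \cite{AA} is also exponential in $1/\eps$. The mesh method of \cite{BKS} has a cost exponential in $d$, and \cite{Gon,YW} bound the size of approximating neural networks but not the cost of finding them. We know of no published scheme of polynomial cost for \eqref{eq}, even with one obstacle and no jumps.

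Our aim is to give such a scheme (Theorem \ref{main}). We use a Picard iteration on the driver, each step of which is a Dynkin game with a running reward. A polynomial solver for these games would not be enough: nesting it $\log(1/\eps)$ times gives only a quasi-polynomial bound. Moreover $(Z,U)$ must be recovered at every step, with no information on the free boundaries. Two results overcome these difficulties.
\begin{itemize}
\item Suppose that the running reward is a sum of terms of geometrically decreasing sizes. We compute the value of the game to accuracy $\eps$ while evaluating a term of size $\lambda\eps$ only $O(\lambda^c)$ times, whatever the value of $\eps$ (Proposition \ref{solver}). The latest Picard correction, which is the most expensive, is therefore evaluated a bounded number of times.
\item The $\Gamma$-component of the \emph{difference} of two iterates is recovered from its values after a time lag $h$, with an error $O(h^{1/4})$ relative to the difference of the drivers (Proposition \ref{grad}). A lag of fixed size therefore suffices for the latest correction.
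\end{itemize}

Several ideas come from earlier work. Sampling expensive corrections rarely is the principle of multilevel Monte Carlo \cite{Gi} and multilevel Picard methods. Subtracting an approximate martingale from a stopping problem is familiar from \cite{Ro,CG}. The weights used for $\Gamma$ are those of \cite{BT,BE}. Proposition \ref{grad} is a quantitative form of the $L^p$ convergence, $p<2$, in Peng's monotonic limit theorem \cite{Pe}, which also underlies \cite{DL}.

The result is one of complexity theory. The exponent $c$ given by the proof is far too large for practical use, and we report no simulations. Unlike \cite{DL}, we require bounded Markovian data, and the jumps of our obstacles before maturity are those induced by $X$. The Hilbert--Schmidt normalization of $\Gamma$ includes the condition on the driver used in \cite{HJK}. It does not give a polynomial bound for all drivers that are Lipschitz for the Euclidean norm of $Z\in\R^d$.

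Section 2 contains the notation and assumptions. Section 3 describes the scheme. Section 4 states the main theorem and proves it by treating each source of error in turn. Section 5 gives examples. The Appendix recalls known results and bounds the time discretization error.

\section{Notations and assumptions}

\subsection{General framework}

\subsubsection{Notation}

Let $W$ be a $d$-dimensional Brownian motion and $N$ an independent Poisson random measure on $[0,1]\times(\R^d\setminus\{0\})$ with $\sigma$-finite intensity $dt\,\nu(de)$. We work in their completed natural filtration. Let $X$ be an $\R^d$-valued L\'evy process built from $W$ and $N$ by the L\'evy--It\^o formula. Its Gaussian part may be degenerate. Put $X^{t,x}_s=x+X_s-X_t$. We use the following notation.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix. $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$.
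\item $\med(a,y,b)$ is the projection of $y$ on $[a,b]$, and $[y]_\eta=\med(-\eta,y,\eta)$.
\item $C,C_0,c,c_1,c_2$ are absolute constants unless stated otherwise. $C$ and $c$ may change from line to line.
\end{itemize}

\subsubsection{Definitions and assumptions}

The data are Borel functions. The matrix $\Lambda(t,x)$ is of size $d\times d$, and $\gamma(e)\in\R^d$. Using the same $d$ for $W$, $X$ and $\Gamma$ is no restriction, since dummy coordinates can be added.

\begin{assumption}\label{hyp}
There are constants $B\ge1$ and $C_g\ge1$ such that:
\begin{enumerate}
\item[(i)] $|\Lambda|\le1$, $\int|\gamma|^2d\nu\le1$, $|g(t,x,0,0)|\le B$, and
$|g(t,x,y,z)-g(t,x,y',z')|\le C_g(|y-y'|+|z-z'|)$.
\item[(ii)] The obstacles are continuous, $-B\le\xi\le\zeta\le B$, and $\xi(1,\cdot)\le\Phi\le\zeta(1,\cdot)$. For $\chi\in\{\xi,\zeta\}$ and $t+h\le1$,
\[\E|\chi(t+h,x+X_h)-\chi(t,x)|\le B\sqrt h.\]
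\item[(iii)] (Mokobodzki's condition.) For every $(t,x)$ there are RCLL supermartingales $H,H'$ with values in $[0,B]$ such that $\xi(s,X^{t,x}_s)\le H_s-H'_s\le\zeta(s,X^{t,x}_s)$ for $t\le s<1$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. By Theorem \ref{known}, equation \eqref{eq} has a unique solution.

A \emph{source} is a bounded Borel function $\varphi$ on $[0,1]\times\R^d$. We write $(Y^\varphi,Z^\varphi,U^\varphi,\Gamma^\varphi)$ for the solution of \eqref{eq} with driver $\varphi(r,X^{t,x}_r)$. By Lemma \ref{berm} there is a Borel function $\mV\varphi$, bounded by $B$, such that
\[Y^\varphi_s=\mV\varphi(s,X^{t,x}_s)\quad\text{a.s., for all }t\le s\text{ and all }x.\]

\subsection{Framework for the numerical scheme}

Let $M_h=\int_0^h\!\int\gamma\,d\tilde N$. Each of the following counts as one \emph{operation}: an elementary operation on real numbers, vectors or matrices; a draw of a uniform variable or of $(X_h,W_h,M_h)$; an evaluation of $g,\Lambda,\xi,\zeta$ or $\Phi$. A \emph{procedure} is a randomized algorithm which uses fresh randomness at each call.

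To \emph{estimate} an expectation with tolerance $\theta$ and confidence $u\ge2$ means to average $\lceil4u\rho^2/\theta^2\rceil$ independent samples, where $\rho$ bounds the samples. By Hoeffding's inequality the tolerance is exceeded with probability at most $e^{-u}$. If a procedure is within $\theta$ of its target with probability at least $3/4$, the median of $O(u)$ runs has the same guarantee. We call it the \emph{median with confidence $u$}.

In the proofs we use the \emph{ideal version} of an algorithm. There each estimate or median is projected on the interval of radius $\theta$ around its target. The target of an estimate is then the expectation of the ideal samples, and $\rho$ need only bound these samples. The ideal version meets all tolerances surely, and it agrees with the real one as long as no projection is active.

\section{Numerical scheme}

The scheme has three layers. The first replaces a discrete Dynkin game by a shorter one, given a rough approximation of its value. The second repeats this operation with finer and finer approximations and computes $\mV\varphi$. The third is the Picard iteration.

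\subsection{Discrete time games}

\begin{definition}
A \emph{game} has a visible part, which can be simulated or evaluated, and a hidden part. The visible part consists of:
\begin{itemize}
\item a Markov chain $(S_i)$, whose state records $i$, which starts from a possibly random \emph{root} and reaches a terminal state in at most $n$ steps (the \emph{depth});
\item a reward $r$ drawn with each transition, and obstacles $a(S)\le b(S)$;
\item a set of \emph{marked} states, with at most $\mu$ of them on any path.
\end{itemize}
The hidden part consists of a \emph{bonus} $\pi(S)$, which vanishes at unmarked states, and a \emph{payoff} $\psi(S)$, defined at all states. The value is $V=\psi$ at terminal states, and elsewhere
\[V(S)=\med\big(a(S),\ \pi(S)+\E[r+V(S_{i+1})\mid S_i=S],\ b(S)\big).\]
\end{definition}

By backward induction, $V$ moves by at most $\delta$ if the obstacles and the payoff move by at most $\delta$. The same holds if the mean rewards move by at most $\delta/n$.

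\subsubsection*{Compression of a game}

The input is the visible part of a game and a procedure $\hat V$ on its states, called the \emph{oracle}. The parameters are $0<\delta\le\eta\le\rho$ and a confidence $u$ for all estimates. The number $\rho$ bounds $|r|$ and $|\hat V|$, $\eta$ is the accuracy of the oracle, and $\delta$ is the error that we accept.

Let $\ell=\lceil n^{1/3}\rceil$. Call an index $i$ a \emph{post} if it is a multiple of $\ell$, or if $S_i$ is marked or terminal. We run the chain and attach the following quantities to each $S_i$, in this order. The symbol $\E_i$ denotes expectation over a continuation from $S_i$, given what has been attached so far.
\begin{enumerate}
\item Draw $\hat V_i$ from the oracle at $S_i$. Set $a_i=[a(S_i)-\hat V_i]_\eta$ and $b_i=[b(S_i)-\hat V_i]_\eta$.
\item If $S_i$ is not terminal, let $\hat r_i$ estimate $\bar r_i=\E_i[r+\hat V_{i+1}]-\hat V_i$ with tolerance $\delta/n$. Set $r_i=[\hat r_i]_{3\eta}$.
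\item If $i$ is not a post, let $\hat\omega_i$ estimate $\omega_i=\E_i[r_i+\dots+r_{e-1}]$ with tolerance $\delta$, where $e$ is the next post. Give $i$ the \emph{label} $\alpha_i=\lfloor(a_i-\hat\omega_i)/\delta\rfloor$. At a post set $\omega_i=\hat\omega_i=0$ and $\alpha_i=\lfloor-\eta/\delta\rfloor$.
\item If $i$ is not a post, let $\theta_i$ be the first $j>i$ such that
\[j\text{ is a post},\qquad\text{or}\qquad\alpha_j\ge\alpha_i,\qquad\text{or}\qquad b_j-\hat\omega_j<\delta(\alpha_i-3).\]
Put $q_i=\E_i(\alpha_i-\alpha_{\theta_i})^+$. Define $q'_i$ in the same way from $(-b,-a,-\hat\omega)$ in place of $(a,b,\hat\omega)$. Let $\hat q_i$ estimate $q_i+q_i'$ with tolerance $1/\ell$, and \emph{keep} $i$ with probability $\min(1,\hat q_i+1/\ell)$. Posts are always kept.
\end{enumerate}
Thus a date is kept with a probability which reflects what a player would lose by waiting for an equally good date.

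Let $n^+=\lceil2C_0(\eta/\delta)^4(n^{2/3}+\mu)\rceil$, where $C_0$ is the constant in \eqref{early} below. Let $\sigma$ be the first post which is terminal or is preceded by at least $n^+$ kept indices. The \emph{compressed game} is the chain observed at the kept indices $i\le\sigma$, together with the attached quantities and the number of indices kept so far. It terminates at $\sigma$. Its obstacles are $a_i,b_i$, and its reward between consecutive kept indices $i<i'$ is $r_i+\dots+r_{i'-1}$. The marks and the bonus are unchanged, and the payoff is $\psi(S_i)-\hat V_i$.

The compressed game has depth at most $n^++\ell$, and its obstacles and rewards are bounded by $3\eta\ell$. The estimate in each item uses only the earlier items, along continuations of at most $\ell$ steps. Estimates are therefore nested three deep, and drawing one root or transition of the compressed game takes at most
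\begin{equation}\label{step}
(n\rho u/\delta)^{c}
\end{equation}
roots or transitions of the original game, oracle calls and other operations. The hidden part is never used.

\subsection{Fully implementable scheme}

\subsubsection{Intermediate scheme for a given source}\label{inter}

Let $f_0,f_1,\dots$ be finitely many real-valued procedures on $[0,1]\times\R^d$ with $|f_i|\le B2^{-i}$. Let $\varphi=\sum_i\E f_i$ and $v=\mV\varphi$. Fix a large absolute constant $L_0$ and put $L_j=L_0^{(5/4)^j}$.

We define a procedure $\Solve(\eps)$ at the point $(t,x)$ recursively. If $t=1$ it returns $\Phi(x)$. If $t<1$ and $\eps\ge B$ it returns $0$. Otherwise it performs the three steps below, with $\lambda_i=B2^{-i}/\eps$.

\medskip\noindent\emph{Initial game.} Discard the $f_i$ with $\lambda_i<1/L_0$. For the others let $n_i$ be the least power of two with $n_i\ge(L_0\lambda_i)^2$. Let $\mathcal T_i=\{t+(1-t)l/n_i:0\le l<n_i\}$; these grids are nested. Put
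\[\pi_i(s,y)=\ind_{s\in\mathcal T_i}\,\E\int_s^{s+(1-t)/n_i}f_i(r,X^{s,y}_r)\,dr.\]
One call to $f_i$ at a uniform time gives an unbiased sample of $\pi_i$, bounded by $\lambda_i\eps/n_i$. We have
\begin{equation}\label{bonus}
\sum_i\lambda_i\eps/n_i\le\sum_i\eps/(L_0^2\lambda_i)\le2\eps/L_0.
\end{equation}
Let $J\ge0$ be minimal with $L_J\ge\lambda_0$. The game $G_J$ has the chain $(s,X^{t,x}_s)$, $s\in\mathcal T_0\cup\{1\}$, obstacles $\xi,\zeta$, zero rewards and bonus $\sum_i\pi_i$. Each state $S$ of the games below carries a point $(s,y)$ of this chain and an \emph{offset} $o(S)$, which is $0$ in $G_J$.

To \emph{reveal} $f_i$ means to remove $\pi_i$ from the bonus and add its sample to the reward. This does not change the value. A state is marked if its date is in the grid of an unrevealed $f_i$.

\medskip\noindent\emph{Stages $j=J-1,\dots,0$.} Write $L=L_j$. In $G_{j+1}$ reveal all remaining $f_i$ with $\lambda_i>L$. Let $G_j$ be the compression of this game with
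\[\eta=L\eps,\quad\delta=\eps/L,\quad n=L^{75},\quad\mu=L^5,\quad\rho=2L^{75}\eps,\quad u=L^{61}.\]
The oracle is $\hat V(S)=\hat v-o(S)$, where $\hat v$ is the median with confidence $u$ of $\Solve(\eta/2)$ at the point of $S$. The new offset is $\hat v$. No game is ever stored: a transition of $G_j$ is drawn on demand from transitions of $G_{j+1}$.

\medskip\noindent\emph{Final step.} Reveal the remaining $f_i$ in $G_0$ and draw a root. Evaluate the recursion for the value by plain nested Monte Carlo, with $\lceil L_0^{300}\rceil$ transitions from each nonterminal node. At a terminal node $S$, average the same number of samples of $\hat v-o(S)$, where $\hat v$ is the median with confidence $L_0^{61}$ of $\Solve(2\eps)$. Return the value at the root plus its offset, projected on $[-B,B]$.

\medskip
To control the mean square error we combine several accuracies. Let $m_*\ge0$ be minimal with $2^{m_*}\eps\ge B$, and set $y_{m_*}=0$. For $m=m_*-1,\dots,0$, take the median with confidence $(m+3)\log8$ of $\Solve(2^m\eps)$. Let $y_m$ be its projection on $[y_{m+1}-2^{m+1}\eps,\ y_{m+1}+2^{m+1}\eps]$. The \emph{intermediate scheme with accuracy $\eps$} returns $y_0$.

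\subsubsection{Main scheme}

Let $R$ be the least power of two with $R\ge1000C_g$, and put
\[\beta=2R^8\log R,\qquad\eta_k(s)=BR^{2-k}e^{\beta(1-s)}.\]
We construct procedures $F_0=0,F_1,F_2,\dots$ which approximate the driver along the solution. Write $\varphi_k=\E F_k$ and $v_k=\mV\varphi_k$, with $v_{-1}=0$. Suppose that $F_0,\dots,F_k$ are defined.

For $0\le l\le k$, $s\in[0,1]$ and $\eps\le\eta_l(s)/R$, put $\mu_i=\eta_i(s)/\eps$. Let $\hat v_l^{s,\eps}$ be the intermediate scheme with accuracy $\eps$ applied to the truncated increments
\begin{equation}\label{trunc}
[F_i-F_{i-1}]_{\eps\mu_i^7},\qquad1\le i\le l,
\end{equation}
with $B$ replaced by $\eps\mu_0^7\ge B$. Since $\eps\mu_i^7=\eps\mu_0^7R^{-7i}$, these procedures have the form required in Section \ref{inter}, once zeros are inserted between them. Set $\hat v_{-1}^{s,\eps}=0$.

Fix $(s,x)$. For $0\le j\le k$ let $m_j=k+3-j$, $h_j=R^{-8m_j}$ and $\eps_j=\eta_j(s)R^{-6m_j}$. Let $\hat D_j$ be the average of $R^{12m_j}$ independent copies of
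\[\frac1{h_j}\,\big(\hat v_j^{s,\eps_j}-\hat v_{j-1}^{s,\eps_j}\big)(s+h_j,x+X_{h_j})\ \big(\Lambda(s,x)W_{h_j}+M_{h_j}\big),\]
with $\hat D_j=0$ if $s+h_j>1$. The main scheme is
\begin{equation}\label{scheme}
\hat Y_k(s,x)=\hat v_k^{s,\eps_k}(s,x),\qquad\hat\Gamma_k(s,x)=\sum_{j=0}^k\hat D_j,\qquad F_{k+1}(s,x)=g\big(s,x,\hat Y_k(s,x),\hat\Gamma_k(s,x)\big).
\end{equation}
By induction the $F_k$ have bounded second moments, so each $\varphi_k$ is a source.

\section{Convergence result}

\begin{theorem}\label{main}
Let Assumption \ref{hyp} hold. There are an absolute constant $c$ and a constant $C$ depending only on $C_g$ with the following property. For every $k\ge0$ and $(t,x)$, the solution of \eqref{eq} and the scheme \eqref{scheme} satisfy
\[\Big(\E|\hat Y_k(t,x)-Y_t|^2\Big)^{1/2}+\Big(\E\int_t^1|\hat\Gamma_k(s,X^{t,x}_s)-\Gamma_s|^{4/3}ds\Big)^{3/4}\le CBR^{-k},\]
and one call to $(\hat Y_k,\hat\Gamma_k)$ takes at most $R^{c(k+1)}$ operations. In particular, any accuracy $\eps\in(0,1]$ is reached with at most $C(B/\eps)^c$ operations per call, in every dimension and for every L\'evy process $X$.
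\end{theorem}

Proposition \ref{comp} bounds the error of one compression. Proposition \ref{solver} deduces the error and cost of the intermediate scheme. Proposition \ref{grad} bounds the error caused by the lags $h_j$. The theorem is then proved in Section \ref{final}.

\subsection{Error due to compression}

\begin{proposition}\label{comp}
Suppose that $|\pi|\le\eta$ and that, at every state, the outputs of the oracle satisfy $|\hat V-V|\le\eta$ and $|\hat V-\psi|\le\eta$. Let $V'$ be the value of the ideal compressed game. Then, at every state,
\[|V'_i+\hat V_i-V(S_i)|\le10\delta+\sup|\psi-V|.\]
At every root the left side is at most $10\delta$.
\end{proposition}

\begin{proof}
Continue the chain and its attached quantities beyond $\sigma$, up to the terminal state of the original game. Let $\E_i$ denote conditioning on everything up to index $i$. Let $\E_i^-$ denote the same conditioning without the draw that decides whether $i$ is kept.

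\medskip\noindent{\bf Step 1: recentring.} The process $V(S_i)-\hat V_i$ solves the recursion with obstacles $a(S_i)-\hat V_i$ and $b(S_i)-\hat V_i$, bonus $\pi$ and rewards $\bar r_i$. It takes values in $[-\eta,\eta]$, so the obstacles may be replaced by $a_i,b_i$. The reward may also be replaced by $[\bar r_i]_{3\eta}$. Indeed, if $\bar r_i>3\eta$, the continuation value is at least $\eta\ge b_i$ with either reward, and the case $\bar r_i<-3\eta$ is symmetric.

Let $V^\circ$ equal $\psi(S_i)-\hat V_i$ at terminal states, and elsewhere
\[V^\circ_i=\med\big(a_i,\ \pi(S_i)+r_i+\E_iV^\circ_{i+1},\ b_i\big).\]
Since $|r_i-[\bar r_i]_{3\eta}|\le\delta/n$, we have
\begin{equation}\label{s1}
|V^\circ_i+\hat V_i-V(S_i)|\le\delta,\qquad|V_i^\circ|\le\eta.
\end{equation}
The reflection at $i$ is $\Delta_i=V^\circ_i-\pi(S_i)-r_i-\E_iV^\circ_{i+1}$, and $|\Delta_i|\le6\eta$. Put $\mA_i=\sum_{j<i}|\Delta_j|$.

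Let $V''$ solve the same recursion for $i<\sigma$, with $V''_\sigma=\psi(S_\sigma)-\hat V_\sigma$. By \eqref{s1},
\begin{equation}\label{s1b}
|V''_i-V^\circ_i|\le\delta+\sup|\psi-V|.
\end{equation}
Extend $V'$ to the indices $i<\sigma$ that are not kept by $V'_i=r_i+\E_iV'_{i+1}$. Then $V'$ solves the recursion of $V''$ with the obstacles removed at those indices.

\medskip\noindent{\bf Step 2: removing dates.} We show that
\begin{equation}\label{s2}
|V'_i-V''_i|\le8\delta.
\end{equation}
Put $y'_i=V'_i-\omega_i$ and $m_i=\delta(\alpha_i-4)$. If $i$ is not a post, then $\pi(S_i)=0$ and $\omega_i=r_i+\E_i\omega_{i+1}$. Hence $y'_i$ equals $\E_iy'_{i+1}$, projected on $[a_i-\omega_i,b_i-\omega_i]$ if $i$ is kept. We prove by backward induction that
\begin{equation}\label{ind}
\E_i^-(m_i-y'_i)^+\le\delta,\qquad i\le\sigma.
\end{equation}
At a post, $y'_i\ge-\eta\ge m_i$. Suppose that $i$ is not a post. For $i<j<\theta_i$ we have $b_j-\omega_j\ge m_i$, so $y'_j\ge\min(m_i,\E_jy'_{j+1})$. Thus $(m_i-y'_j)^+$ is a submartingale for $i<j\le\theta_i$. The time $\theta_i$ is at most $\sigma$ and does not depend on which indices are kept, so the induction hypothesis applies at $\theta_i$. We obtain
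\[(m_i-\E_iy'_{i+1})^+\le\E_i(m_i-y'_{\theta_i})^+\le\E_i(m_{\theta_i}-y'_{\theta_i})^++\delta q_i\le\delta(1+q_i).\]
If $i$ is kept, then $y'_i\ge a_i-\omega_i\ge m_i$. It fails to be kept with probability at most $(1-q_i)^+$. Since $(1-q)^+(1+q)\le1$, this proves \eqref{ind}.

If $i$ is not kept, then $q_i<1$, and the last display gives $y'_i\ge m_i-2\delta\ge a_i-\omega_i-8\delta$. So $V'_i\ge a_i-8\delta$, and symmetrically $V'_i\le b_i+8\delta$. Therefore $V'$ solves the recursion of $V''$ with the obstacles moved outwards by $8\delta$ at these indices. This gives \eqref{s2}.

\medskip\noindent{\bf Step 3: counting the kept dates.} A \emph{block} is an interval $[i_0,e)$ between consecutive posts. Let $\Xi=\mA_e-\mA_{i_0}$. We claim that
\begin{equation}\label{count}
\E_{i_0}\,\#\{\text{kept indices in }[i_0,e)\}\le C(\eta/\delta)^3\big(1+\E_{i_0}\Xi^2/\eta^2\big).
\end{equation}
An index $i\in(i_0,e)$ is kept with probability at most $q_i+q_i'+2/\ell$. By symmetry and the tower property, it suffices to bound the expectation of $Q=\sum_{i_0<i<e}(\alpha_i-\alpha_{\theta_i})^+$.

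Let $y_j=V^\circ_j-\omega_j$ for $i_0<j\le e$, and $y^*=\max_j|y_j|$. We have $y_j=\Delta_j+\E_jy_{j+1}$ for $j<e$, and $|y_e|\le\eta$. Hence $|y_j|\le\eta+\E_j\Xi$, and Doob's inequality gives
\begin{equation}\label{doob}
\E_{i_0}(y^*)^2\le2\eta^2+8\,\E_{i_0}\Xi^2 .
\end{equation}
The definition of the labels gives $|y_j-\delta\alpha_j|\le4\eta$ for $i_0<j\le e$. So at most $C(y^*+\eta)/\delta$ distinct labels occur in $(i_0,e)$.

Fix an integer $\alpha$, and let $O_\alpha$ be the event that this label occurs. Let $\tau_1$ be the first index in $(i_0,e)$ with label $\alpha$. Let $\tau'_1$ be the first later index $j$ with $j=e$ or $b_j-\hat\omega_j<\delta(\alpha-3)$. Let $\tau_2$ be the next index in $(i_0,e)$ with label $\alpha$, and so on. Every index of $(i_0,e)$ with label $\alpha$ lies in some $[\tau_l,\tau'_l)$. In each such interval only the last of them can contribute to $Q$, and it then has $\theta_i=\tau'_l$. With $I_l=y_{\tau_l}-y_{\tau'_l}$, the contribution $Q_\alpha$ of the label $\alpha$ therefore satisfies
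\[Q_\alpha\le\delta^{-1}\sum_l(I_l+8\eta)^+.\]
If $\tau'_l<e$, then $y_{\tau_l}\ge\delta(\alpha-1)$ and $y_{\tau'_l}\le\delta(\alpha-2)$. In that case $I_l\ge\delta$, and $I_l+8\eta\le9\eta I_l/\delta$. At most one $l$ has $\tau'_l=e$, and $|I_l|\le2y^*$ for it. Hence
\[Q_\alpha\le\frac{9\eta}{\delta^2}\sum_lI_l+\frac{C\eta}{\delta^2}(y^*+\eta)\ind_{O_\alpha}.\]
By optional stopping,
\[\E_{i_0}\sum_lI_l=\E_{i_0}\sum_l\sum_{\tau_l\le j<\tau'_l}\Delta_j\le\E_{i_0}[\Xi\,\ind_{O_\alpha}].\]
Summing over $\alpha$ gives $\E_{i_0}Q\le C\eta\delta^{-3}\,\E_{i_0}[(y^*+\eta)(y^*+\eta+\Xi)]$. With \eqref{doob}, this proves \eqref{count}.

Call a block \emph{early} if $\mA_{i_0}<2\eta$, which is known at time $i_0$. The sum of $\Xi$ over the early blocks is at most $2\eta+6\eta\ell$, so the sum of $\Xi^2$ is at most $64\eta^2\ell^2$. There are at most $n/\ell+\mu+1$ blocks. Since $\ell=\lceil n^{1/3}\rceil$, \eqref{count} yields
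\begin{equation}\label{early}
\E_0\,\#\{\text{kept indices in early blocks}\}\le C_0(\eta/\delta)^3(n^{2/3}+\mu).
\end{equation}
This step has not involved $n^+$ or $\sigma$, so the definition of $n^+$ is not circular.

\medskip\noindent{\bf Step 4: stopping at $\sigma$.} Suppose that $i<\sigma$ and $V''_i>V^\circ_i$. Then $V_i^\circ<b_i$, so $\Delta_i\ge0$. Also $V''_i>a_i$, so $V''_i$ is at most its continuation value. Together with the symmetric case, this shows that
\[|V''_i-V_i^\circ|+|\Delta_i|\le\E_i|V''_{i+1}-V^\circ_{i+1}|\qquad\text{whenever }V''_i\ne V^\circ_i.\]
Let $\tau$ be the first index at which $V''=V^\circ$, or $\sigma$ if there is none. Then
\[|V''_0-V^\circ_0|\le\E_0\big[|V''_\tau-V^\circ_\tau|-\mA_\tau\big].\]
The integrand is at most $2\eta$. It is positive only if $\tau=\sigma$, $S_\sigma$ is not terminal, and $\mA_\sigma<2\eta$. On this event the early blocks contain at least $n^+$ kept indices. By \eqref{early} and Markov's inequality, the event has probability at most $\delta/(2\eta)$. Hence $|V''_0-V^\circ_0|\le\delta$.

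With \eqref{s1} and \eqref{s2}, this proves the bound at the roots. The bound at all states follows from \eqref{s1}, \eqref{s1b} and \eqref{s2}.
\end{proof}

\subsection{Error and cost of the intermediate scheme}

\begin{proposition}\label{solver}
Let $L_0$ be a sufficiently large absolute constant, and let $\eps\le B$. At every $(t,x)$, the output $y_0$ of the intermediate scheme satisfies $\E|y_0-v(t,x)|^2\le2\eps^2$. The scheme calls $f_i$ at most $(CB2^{-i}/\eps)^{c_2}$ times, and performs at most $(CB/\eps)^{c_2}$ other operations.
\end{proposition}

\begin{proof}
We first show that $\Solve(\eps)$ is within $\eps$ of $v$ with probability at least $3/4$. This is clear for $\eps\ge B$. By induction we may assume it for all accuracies $\eps'\ge2\eps$. Steps 1 and 2 concern the ideal version, in which a median of $\Solve(\eps')$ is surely within $\eps'$ of $v$.

\medskip\noindent{\bf Step 1: the parameters are valid.} We claim that $G_j$ has depth at most $L_j^{60}$, and obstacles and rewards bounded by $L_j^{60}\eps$. For $j=J$ this follows from $n_0\le2L_J^4$ and $B\le L_J\eps$.

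Suppose that it holds for $j+1$, and let $L=L_j$. Since $L_{j+1}^{60}=L^{75}$, the depth is at most $n$. By \eqref{bonus}, the rewards after revealing are bounded by $\rho$ and the bonus by $\eta$. The oracle is bounded by $L_{j+1}\eps\le\rho$. The unrevealed grids are nested, so there are at most $2(L_0L)^2\le\mu$ marks on a path. The compressed game has depth at most $CL^8(L^{50}+L^5)\le L^{60}$, and its data are bounded by $3\eta\ell\le L^{60}\eps$. This proves the claim.

\medskip\noindent{\bf Step 2: accuracy.} Let $\bar v$ be the value of $G_J$ with terminal payoff $\Phi$. It differs from $v$ for three reasons. The restriction to the grid costs at most $3B/\sqrt{n_0}\le3\eps/L_0$, by Lemma \ref{berm}. The discarded $f_i$ cost at most $2\eps/L_0$. Finally, for any starting date and any stopping time, paying $\pi_i$ in place of the integral of $f_i$ changes the expected gain by the integrals over at most two cells of $\mathcal T_i$. By \eqref{bonus} this costs at most $4\eps/L_0$. So $|\bar v-v|\le\eps/10$ at all grid dates.

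Let $\psi$ be the mean of the ideal median of $\Solve(2\eps)$ used in the final step. Then $|\psi-\bar v|\le3\eps$ and $\psi(1,\cdot)=\Phi$. For $\chi\in\{\bar v,\psi\}$, let $V_j^\chi$ be the offset plus the value of $G_j$ with payoff $\chi-o$. Compression preserves this form of the payoff, and $V_J^\chi=\bar v$ for both choices of $\chi$.

Put $e_j=\sup|V_j^{\bar v}-\bar v|$. Then $e_J=0$ and $|V_j^\psi-\bar v|\le e_j+3\eps$. If $e_{j+1}\le\eps$, the oracle of stage $j$ is within $\eta/2+5\eps\le\eta$ of both the value and the payoff, for both choices of $\chi$. Proposition \ref{comp} then applies. For $\chi=\bar v$ it gives $e_j\le2e_{j+1}+10\eps/L_j$. By induction, for all $j$,
\[e_j\le10\eps\sum_{i\ge0}2^i/L_i\le\eps/10.\]
For $\chi=\psi$ we use the bound at the roots. It gives $|V_0^\psi-\bar v(t,x)|\le10\eps\sum_j1/L_j\le\eps/10$ at every root of $G_0$.

In the final step, the root mean square error at a node exceeds the largest one at its children by at most $2L_0^{60}\eps/L_0^{150}$. The same quantity bounds it at terminal nodes. At the root it is therefore at most $4L_0^{-30}\eps$. By Chebyshev's inequality, the ideal output is within $\eps$ of $v(t,x)$ with probability at least $9/10$.

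\medskip\noindent{\bf Step 3: the real algorithm.} Let $C_*$ bound the number of operations of the final step, where a transition of $G_0$ and a run of $\Solve(2\eps)$ each count as one. We may take $\log C_*\le CL_0^{60}\log L_0$.

We have $\prod_{i\le j}L_i\le L_j^5$. By \eqref{step}, stage $j$ thus involves in all at most
\begin{equation}\label{stage}
C_*L_j^{c_1}
\end{equation}
transitions of $G_{j+1}$, estimates, runs of $\Solve(L_j\eps/2)$, calls to newly revealed $f_i$ and other operations. The exponent $c_1$ does not depend on $L_0$. The probability that some projection is active in the ideal run is consequently at most
\[C_*e^{-L_0^{61}}+\sum_{j\ge0}C_*L_j^{c_1}e^{-L_j^{61}}.\]
This is below $1/10$ for $L_0$ large. The real output is then within $\eps$ of $v$ with probability at least $3/4$, which closes the induction. From now on $L_0$ and $C_*$ are fixed.

\medskip\noindent{\bf Step 4: cost.} Let $\mN_i(\eps)$ be the largest possible number of calls to $f_i$ in $\Solve(\eps)$, recursion included. It vanishes if $\lambda_i<1/L_0$. If $f_i$ is revealed at stage $j$, then $L_j<\lambda_i$. So \eqref{stage} gives
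\[\mN_i(\eps)\le C_*\max(1,\lambda_i)^{c_1}+C_*\,\mN_i(2\eps)+\sum_{j<J}C_*L_j^{c_1}\,\mN_i(L_j\eps/2).\]
Choose $c_2\ge c_1$ so large that
\[C_*2^{c_1-c_2}+C_*2^{-c_2}+\sum_{j\ge0}C_*L_j^{c_1}(2/L_j)^{c_2}\le1.\]
Since $2L_0\lambda_i\ge2$ whenever $\mN_i(\eps)\neq0$, induction gives $\mN_i(\eps)\le(2L_0\lambda_i)^{c_2}$. The number of other operations obeys the recursion for $i=0$, because $L_j<\lambda_0$ for $j<J$. All recursive calls have accuracy below $2B$, so the bound also covers the constant cost of the calls which return at once.

\medskip\noindent{\bf Step 5: mean square error.} Say that level $m$ fails if its median is not within $2^m\eps$ of $v$. This has probability at most $8^{-m-3}$. If no level above $m$ fails, then $|y_{m+1}-v|\le2^{m+1}\eps$, because projection on an interval containing $v$ does not increase the error. Thus $|y_0-v|\le\eps$ if no level fails, and $|y_0-v|\le2^{m+3}\eps$ if $m$ is the highest level that fails. It follows that
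\[\E|y_0-v|^2\le\eps^2\Big(1+\sum_{m\ge0}4^{m+3}8^{-m-3}\Big)\le2\eps^2.\]
The bounds of Step 4 are multiplied by at most $C\sum_m(m+3)2^{-mc_2}\le C$.
\end{proof}

\subsection{Approximation of the martingale integrands}

For a function or a procedure $F$ and $p\in\{1,4/3\}$, set
\[\|F\|_{t,p}=\sup_{t'\ge t,\ x}\Big(\E\int_{t'}^1|F(s,X_s^{t',x})|^p\,ds\Big)^{1/p},\qquad\|F\|_t=\|F\|_{t,4/3}.\]
Then $\|F\|_{t,1}\le\|F\|_t$ and $\|\E F\|_t\le\|F\|_t$. Extend functions by zero for $s>1$. For a bounded $w$ and $h\in\{1,\frac12,\frac14,\dots\}$, define
\[P_hw(s,x)=\E\,w(s+h,x+X_h),\qquad D_hw(s,x)=\tfrac1h\,\E\big[w(s+h,x+X_h)(\Lambda(s,x)W_h+M_h)\big].\]
Let $Dw=\lim_{h\to0}D_hw$ where this limit exists, and $Dw=0$ elsewhere. For the functions considered below, the proof shows that the limit exists outside a set whose indicator has norm zero.

\begin{proposition}\label{grad}
Let $\varphi,\varphi'$ be sources, $w=\mV\varphi-\mV\varphi'$ and $\kappa=\|\varphi-\varphi'\|_{t,1}$.
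\begin{enumerate}
\item[(i)] We have $|w|\le\kappa$ on $[t,1]\times\R^d$, and $\|Dw-D_hw\|_t\le48\kappa h^{1/4}$. Both bounds also hold for $w=\mV0$ with $\kappa=3B$.
\item[(ii)] For every starting point, $D\mV\varphi(s,X^{t,x}_s)=\Gamma^\varphi_s$, $ds\otimes d\P$-a.e.
\item[(iii)] We have $\|Dw\|_t\le2\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Proof of (i).} Fix a starting point $(t',x)$ with $t'\ge t$. Let $\bar Y=Y^\varphi-Y^{\varphi'}$ and $\bar\varphi_s=(\varphi-\varphi')(s,X^{t',x}_s)$. On $\{\bar Y_{s-}>0\}$, $Y^\varphi_{s-}$ is strictly above the lower obstacle and $Y^{\varphi'}_{s-}$ is strictly below the upper one. So $dA^\varphi=dK^{\varphi'}=0$ on this set. The Tanaka--Meyer formula and symmetry show that
\[\bar Y^+_s+\int_{t'}^s|\bar\varphi_r|\,dr\qquad\text{and}\qquad\bar Y^-_s+\int_{t'}^s|\bar\varphi_r|\,dr\]
are submartingales. As $\bar Y_1=0$, we get $|w(t',x)|\le\kappa$, and also:
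\begin{quote}
$(*)$ $w(s,X_s^{t',x})$ is the difference of two submartingales whose means increase by at most $\kappa$ on $[t',1]$.
\end{quote}
For $w=\mV0$, put $\bar Y=Y^0-H+H'$. The same argument shows that $\bar Y^+-H'$ and $\bar Y^--H$ are submartingales. They take values in $[-B,2B]$ and their difference is $Y^0$. So $(*)$ holds with $\kappa=3B$.

Let $a=w-P_hw$. By the Markov property and $(*)$, for $s\le1-h$ the quantity $\E|a(s,X^{t',x}_s)|$ is at most the total increase of the two means on $[s,s+h]$. For $s>1-h$ it is at most $\kappa$. Integrating gives $\|a\|_{t,1}\le3\kappa h$. Since $|a|\le2\kappa$ after time $t$,
\begin{equation}\label{a}
\|a\|_t\le(2\kappa)^{1/4}(3\kappa h)^{3/4}\le3\kappa h^{3/4}.
\end{equation}

We next bound $D_ha$. For the Brownian weight, $\E|\Lambda W_h|^4\le3h^2$, and H\"older's inequality gives
\[|\E[a(s+h,x+X_h)\Lambda(s,x)W_h]|\le3^{1/4}\sqrt h\,\big(P_h|a|^{4/3}(s,x)\big)^{3/4}.\]
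By the Markov property, the right side has norm at most $3^{1/4}\sqrt h\,\|a\|_t$. For the jump weight we use translation invariance: $\|a(\cdot+h,\cdot+y)\|_t\le\|a\|_t$ for every $y$. Minkowski's inequality then gives
\[\big\|\E[a(\cdot+h,\cdot+X_h)M_h]\big\|_t\le\E|M_h|\,\|a\|_t\le\sqrt h\,\|a\|_t.\]
Hence $\|D_ha\|_t\le3h^{-1/2}\|a\|_t$.

The increments of $(X,W,M)$ on $[0,h]$ and $[h,2h]$ are independent and identically distributed. The two halves of the weight in $D_{2h}w$ therefore contribute equally, and $D_{2h}w=D_hP_hw$. With \eqref{a},
\[\|D_hw-D_{2h}w\|_t=\|D_ha\|_t\le9\kappa h^{1/4}.\]
The dyadic series converges absolutely, and $9/(2^{1/4}-1)\le48$. This proves (i).

\medskip\noindent{\bf Proof of (ii).} Let $\Theta$ be the predictable finite variation part of $Y^\varphi$. For $s\le1-h$, the Markov property and the It\^o isometry give
\[D_h\mV\varphi(s,X^{t,x}_s)=\E\Big[\frac1h\int_s^{s+h}\Big(\Lambda(s,X^{t,x}_s)Z^\varphi_r+\int\gamma\,U^\varphi_r\,d\nu\Big)dr+\varrho^h_s\ \Big|\ \mathcal F_s\Big],\]
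where $|\varrho^h_s|\le h^{-1}|\Theta_{s+h}-\Theta_s|\,(|W_{s+h}-W_s|+|M_{s+h}-M_s|)$. The conditional expectation of the first term tends to $\Gamma^\varphi_s$ in $L^2(ds\otimes d\P)$.

Let $\mathrm{osc}_h(r)$ be the sum of the oscillations of $W$ and $M$ on $[r-h,r+h]\cap[0,1]$. By Fubini's theorem,
\[\int_t^{1-h}|\varrho^h_s|\,ds\le\int_t^1\mathrm{osc}_h(r)\,|d\Theta_r|\ \xrightarrow[h\to0]{}\ \int_t^1|M_r-M_{r-}|\,|d\Theta_r|.\]
The limit is zero, since $\Theta$ is predictable and the jumps of $M$ are totally inaccessible. The variation of $\Theta$ and $\sup(|W|+|M|)$ are square integrable, so this convergence also holds in $L^1$. By (i), the pointwise limit of $D_h\mV\varphi$ exists almost everywhere. This proves (ii).

\medskip\noindent{\bf Proof of (iii).} Apply It\^o's formula to $\bar Y^2$, with $\bar Y=Y^\varphi-Y^{\varphi'}$. The reflection terms are nonpositive by the Skorokhod conditions, so
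\[\E\int_{t'}^1\big(|Z^\varphi-Z^{\varphi'}|^2+\|U^\varphi-U^{\varphi'}\|_\nu^2\big)ds\le2\,\E\int_{t'}^1\bar Y_s\bar\varphi_s\,ds\le2\kappa^2.\]
By Assumption \ref{hyp}(i), $\E\int_{t'}^1|\Gamma^\varphi-\Gamma^{\varphi'}|^2ds\le4\kappa^2$. We conclude with (ii) and Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}

For a source $\varphi$, let $\Psi\varphi=g(\cdot,\cdot,\mV\varphi,D\mV\varphi)$. Proposition \ref{grad} gives
\begin{equation}\label{psi}
\|\Psi\varphi-\Psi\varphi'\|_t\le3C_g\|\varphi-\varphi'\|_{t,1},\qquad\|\Psi0\|_t\le146\,C_gB.
\end{equation}
For the second bound we used (i) with $h=1$, noting that $D_1w(s,\cdot)=0$ for $s>0$.

\medskip\noindent{\bf Step 1: the iteration contracts.} We prove by induction that
\begin{equation}\label{Hk}
\|F_i-F_{i-1}\|_t\le\eta_i(t)\qquad\text{for all }t\text{ and all }i\ge1.
\end{equation}
Assume this for $1\le i\le k$, where $k\ge0$.

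The truncation in \eqref{trunc} changes the mean of the $i$th increment, in the norm $\|\cdot\|_{s,1}$, by at most
\[\eta_i(s)^{4/3}(\eps\mu_i^7)^{-1/3}=\eps/\mu_i.\]
These errors sum to at most $2\eps/R$. By Propositions \ref{solver} and \ref{grad}(i), at every point of $[s,1]\times\R^d$,
\begin{equation}\label{vhat}
\big(\E|\hat v_l^{s,\eps}-v_l|^2\big)^{1/2}\le2\eps,\qquad l\le k.
\end{equation}

Let $w_j=v_j-v_{j-1}$. The bounds of Proposition \ref{grad}(i) hold for $w_j$ with $\kappa=\eta_j(t)$, also when $j=0$. The weight $h^{-1}(\Lambda W_h+M_h)$ has second moment at most $2/h$. By \eqref{vhat} and the variance of an average, at the point $(s,x)$,
\[\big(\E|\hat D_j-D_{h_j}w_j|^2\big)^{1/2}\le\sqrt{2/h_j}\,\big(4\eps_j+\eta_j(s)R^{-6m_j}\big)\le8\eta_j(s)R^{-2m_j}.\]
Since $\eta_j$ is decreasing and $h_j^{1/4}=R^{-2m_j}$, we obtain
\[\|\hat D_j-Dw_j\|_t\le56\,\eta_j(t)R^{-2m_j}=56\,\eta_{k+3}(t)R^{-m_j}.\]
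We sum over $j$, and use \eqref{vhat} for $\hat Y_k$. This gives
\begin{equation}\label{err}
\|\hat\Gamma_k-Dv_k\|_t\le\eta_{k+3}(t),\qquad\big(\E|\hat Y_k-v_k|^2(s,x)\big)^{1/2}\le\eta_{k+3}(s).
\end{equation}
Consequently
\begin{equation}\label{res}
\|F_{k+1}-\Psi\varphi_k\|_t\le2C_g\eta_{k+3}(t)\le\tfrac14\eta_{k+2}(t).
\end{equation}

For $k=0$, \eqref{res} and \eqref{psi} give $\|F_1\|_t\le\eta_1(t)$, since $\eta_1\ge1000C_gB$. Let $k\ge1$. We split the time integral after a duration $R^{-8}$. H\"older's inequality on the first part and the Markov property on the second give
\[\|\varphi_k-\varphi_{k-1}\|_{t,1}\le R^{-2}\eta_k(t)+e^{-\beta R^{-8}}\eta_k(t)=2R^{-2}\eta_k(t).\]
By \eqref{psi}, $\|\Psi\varphi_k-\Psi\varphi_{k-1}\|_t\le\frac12\eta_{k+1}(t)$. Adding \eqref{res} for $k$ and for $k-1$ proves \eqref{Hk} for $i=k+1$.

\medskip\noindent{\bf Step 2: comparison with the solution.} Let $\varrho=\Psi\varphi_k-\varphi_k$. By \eqref{Hk} and \eqref{res}, $\|\varrho\|_{0,1}\le2\eta_{k+1}(0)$. Let $I=\int_t^1|\varrho(s,X^{t,x}_s)|ds$. Expanding the square and using the Markov property gives $\E I^2\le2\|\varrho\|_{0,1}^2$.

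By Proposition \ref{grad}(ii), $Y^{\varphi_k}$ solves \eqref{eq} with the driver $g-\varrho$. Let $(\bar Y,\bar Z,\bar U)$ be the difference between the solution of \eqref{eq} and this one. Apply It\^o's formula to $e^{bs}\bar Y_s^2$, with $b$ large in terms of $C_g$. The reflection terms are again nonpositive, and the Lipschitz terms are absorbed. This yields
\[\E\int_t^1(|\bar Z_s|^2+\|\bar U_s\|_\nu^2)\,ds\le C\,\E\big[I\sup_s|\bar Y_s|\big].\]
We now take suprema in the same formula and use the Burkholder--Davis--Gundy and Young inequalities. We get
\[\E\sup_s\bar Y_s^2+\E\int_t^1(|\bar Z_s|^2+\|\bar U_s\|_\nu^2)\,ds\le C\,\E I^2\le C\eta_{k+1}(0)^2,\]
where $C$ depends only on $C_g$. With \eqref{err}, this proves the error bound.

\medskip\noindent{\bf Step 3: cost.} Let $\mathcal C_{k+1}$ be the largest cost of one evaluation of \eqref{scheme}, and let $\mathcal C_0=1$. The term $j$ runs the intermediate scheme at most $3R^{12m_j}$ times. By Proposition \ref{solver}, each run calls $F_i-F_{i-1}$ at most $(C\mu_i^7)^{c_2}$ times for $1\le i\le j$, and performs at most $(C\mu_0^7)^{c_2}$ other operations. For $0\le i\le j\le k$,
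\[m_j\le3(k+1-i),\qquad\mu_i=R^{\,j-i+6m_j}\le R^{18(k+1-i)}.\]
For a given $i$ there are $k+1-i$ such values of $j$. Hence, with an absolute constant $c$,
\[\mathcal C_{k+1}\le\sum_{i=0}^kR^{c(k+1-i)}\,\mathcal C_i .\]
By induction, $\mathcal C_k\le(2R^c)^k\le R^{(c+1)k}$. The last assertion of the theorem follows by taking the least $k$ with $CBR^{-k}\le\eps$.\qed

\section{Examples}

\noindent{\bf Example 1: drivers.} With one Brownian motion and one Poisson process of intensity $\lambda$, as in \cite{DL}, take $\Gamma=(Z,\sqrt\lambda\,U)$. Every Markovian driver which is Lipschitz in $(y,z,u)$ and bounded at the origin is then allowed. The monotonicity in $u$ assumed in \cite{DL} is not needed.

In dimension $d$, suppose that the driver is Lipschitz in $z$ for the norm $\sum_il_i|z_i|$, with $\sum_il_i\le C_g$, as in \cite{HJK}. Then $\Lambda=\mathrm{diag}(\sqrt{l_i/C_g})$ is suitable, by the Cauchy--Schwarz inequality. Another case is the Hamiltonian of a game of control and stopping,
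\[\max_{i\le m}\min_{j\le m}\Big(f_{ij}(t,x,y)+b_{ij}(t,x)\cdot z+\int\gamma_{ij}\,u\,d\nu\Big).\]
Here $m$, $|b_{ij}|$, $\|\gamma_{ij}\|_\nu$ and the Lipschitz constants in $y$ should be bounded independently of $d$.

The vector $\Gamma$ may also contain coordinates that $g$ ignores. If we append $d^{-1/2}Z$ and rescale by $\sqrt2$, Theorem \ref{main} approximates the whole process $Z$ at polynomial cost.

\medskip\noindent{\bf Example 2: obstacles.} Suppose that $\E|X_h|^2\le B_0h$ for $h\le1$ and that $|g(\cdot,\cdot,0,0)|\le B_0$. Let $\xi,\zeta$ be $B_0$-Lipschitz and bounded by $B_0$, with $\zeta-\xi\ge1/B_0$. A game put on a basket with a constant cancellation penalty, in an exponential L\'evy model, has such obstacles.

Extend $(\xi+\zeta)/2$ constantly in time, and convolve it with a Gaussian kernel of standard deviation $(2B_0^2\sqrt{d+1})^{-1}$. The result $w$ lies between the obstacles. Let $\mathcal L$ be the generator of $X$. Then $|w|$ and $|(\partial_t+\mathcal L)w|$ are bounded by a polynomial $B_1$ in $d$ and $B_0$. Mokobodzki's condition holds with
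\[H'_s=B_1(2-s),\qquad H_s=H'_s+w(s,X^{t,x}_s).\]
So Assumption \ref{hyp} holds with $B$ polynomial in $d$ and $B_0$. For the drivers of Example 1, the cost is polynomial in $d$, $B_0$ and $1/\eps$.

An equation with a lower obstacle only is covered too, provided that its solution is bounded by $B$. It suffices to take $\zeta=H=B$ and $H'=0$.

\appendix

\section{Known results on doubly reflected BSDEs}

\begin{theorem}[\cite{DQS}; for the game see \cite{CK} and {\cite[Appendix D.3]{DL}}]\label{known}
Let $\xi_s\le\zeta_s$ be RCLL adapted processes with square integrable suprema and $\xi_1=\zeta_1$. Suppose that, before time $1$, a difference of two nonnegative RCLL supermartingales with square integrable suprema lies between them. Let the driver be Lipschitz in $(y,z,u)$ and square integrable at the origin. Then the DBBSDE has a unique square integrable solution $(Y,Z,U,A-K)$. If $\varphi_r$ denotes the driver along the solution, then
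\[Y_s=\esssup_{\tau}\essinf_{\sigma}\E\Big[\int_s^{\tau\wedge\sigma}\varphi_r\,dr+\xi_\tau\ind_{\tau\le\sigma}+\zeta_\sigma\ind_{\sigma<\tau}\ \Big|\ \mathcal F_s\Big].\]
Here $\tau,\sigma$ range over the stopping times in $[s,1]$, and the two extrema can be interchanged.
\end{theorem}

These references take $W$ and the marks to be scalar. The dimension enters their proofs only through the martingale representation theorem. We apply the result to $\xi(s,X^{t,x}_s)$ and $\zeta(s,X^{t,x}_s)$, both replaced by $\Phi(X^{t,x}_1)$ at $s=1$.

\section{Time discretization of a Dynkin game}

Estimates of the following type go back to \cite{Kif}. We include a proof because our sources are only measurable.

\begin{lemma}\label{berm}
Let $\varphi$ be a source and $t_0<\dots<t_n=1$ a grid of mesh $h$. Define $\bar v_n=\Phi$ and
\[\bar v_i(y)=\med\Big(\xi(t_i,y),\ \E\Big[\int_{t_i}^{t_{i+1}}\varphi(r,X_r^{t_i,y})\,dr+\bar v_{i+1}(X^{t_i,y}_{t_{i+1}})\Big],\ \zeta(t_i,y)\Big).\]
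For every starting point $(t,x)$ with $t\le t_0$,
\[|Y^\varphi_{t_i}-\bar v_i(X^{t,x}_{t_i})|\le B\sqrt h+h\sup|\varphi|\quad\text{a.s.}\]
Consequently $Y^\varphi_s=\mV\varphi(s,X^{t,x}_s)$ for a Borel function $\mV\varphi$.
\end{lemma}

\begin{proof}
Write $\bar Y_{t_j}=\bar v_j(X^{t,x}_{t_j})$. Let $\tau$ be the first grid date from $t_i$ on at which $\bar Y$ equals the lower obstacle, or $1$ if there is none. On the grid, $\bar Y+\int\varphi$ is a submartingale up to $\tau$.

Let $\sigma\ge t_i$ be any stopping time, and let $\sigma'$ be the first grid date not before it. On $\{\tau\le\sigma\}$ the payment is $\bar Y_\tau$. On $\{\sigma<\tau\}$ we have $\sigma'\le\tau$ and $\zeta(\sigma',X^{t,x}_{\sigma'})\ge\bar Y_{\sigma'}$. By the strong Markov property and Assumption \ref{hyp}(ii), replacing $\sigma$ by $\sigma'$ on this event changes the conditional expected gain by at most $B\sqrt h+h\sup|\varphi|$. Theorem \ref{known} now gives $Y^\varphi_{t_i}\ge\bar Y_{t_i}-B\sqrt h-h\sup|\varphi|$. The upper bound follows by exchanging the players.

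For the last assertion, take the regular grid with $n$ steps on $[s,1]$. The corresponding $\bar v_0(y)$ is Borel in $(s,y)$. By the estimate it converges uniformly as $n\to\infty$, and its limit is the required function.
\end{proof}

\end{document}
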